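\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\var}[1]{\mathsf{Var}\left(#1\right)}
\newcommand{\cov}[1]{\mathsf{Cov}\left(#1\right)}
\newcommand{\prob}[1]{\mathcal{W}\left(#1\right)}
\newcommand{\ca}[2]{\mathcal{I}\big(h_{\mu^{#1}_{#2}}\big)}
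\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Thick points in $4$ dimensions via a Cantor set]{Thick points of the $4$-dimensional Gaussian Free Field via translates of a Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Cipriani and Hazra on the Gaussian Free Field on $\R^4$: the set of $a$-thick points has Hausdorff dimension $4-a$ if $0\le a\le 4$, and is empty if $a>4$. For the lower bound we show by an elementary induction that a fixed Cantor set of dimension $a$ almost surely contains an $a$-thick point, and then we translate that set. No two-point estimate, random measure, energy integral or zero-one law is needed.
\end{abstract}

\maketitle

\section{Introduction}

A point is \emph{thick} for a log-correlated Gaussian field if the averages of the field around it grow in proportion to their variance. Such points carry the multiplicative chaos measures of \citet{Kah85} and the Liouville measures of \citet{DS11}. \citet{HMP} computed their Hausdorff dimension for the planar Gaussian Free Field (GFF). For the GFF on $\R^4$ with the sphere averages of \citet{CJ}, \citet{CH13} proved that the $a$-thick points have dimension $4-a$.

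In results of this type the upper bound is a covering argument, and the work lies in the lower bound. The proofs known to us construct a random measure of finite energy on the thick points, in one of two ways. The first goes back to \citet{DPRZ} and is followed by \citet{HMP}, \citet{CH13} and \citet{Chen18}. It starts from a two-point correlation inequality, bounds the second moments and energies of approximating measures, extracts a weak limit, and ends with a zero-one law. The second uses the chaos measure; see \citet{Kah85}, \citet{RV13}, \citet{CH14} and, recently, \citet{ES26}. One must then prove that this measure is non-degenerate, for instance by the truncated second moment of \citet{Ber17}, and control its energy.

We replace all of these steps by the following two.
\begin{enumerate}
\item A suitable deterministic Cantor set $\cC$ of dimension $a$ almost surely contains an $a$-thick point. Since one point is enough, we can work from fine scales to coarse ones and keep a single candidate in each cell of $\cC$. Different cells are independent, and correlations inside a cell never have to be estimated.
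\item By stationarity and Fubini's theorem, the set $T(a)$ of thick points meets almost every translate of $\cC$. Thus $T(a)-\cC$ has full Lebesgue measure, which forces $\dim_{\cH}T(a)\ge 4-a$.
\end{enumerate}
The argument includes the critical value $a=4$. It also shows that the $(4-a)$-dimensional Hausdorff measure of $T(a)$ is infinite, in analogy with the planar result of \citet{HMP}. It uses the exact independence properties of the sphere averages, so it is less general than the approach through chaos.

The ingredients have precedents. Prescribing the increments along a sparse sequence of scales, which defines the ``perfect'' thick points, comes from \citet{DPRZ} and \citet{HMP}. The induction is a variant of the survival recursion for branching processes and percolation on trees (see \citealp{Lyo90}); the link between thick points and fractal percolation is described by \citet{DGZ}. Bounding a dimension from below by hitting test sets is the codimension method of \citet{Tay66} and \citet{Haw81}, applied to Brownian fast points by \citet{KPX}. Our version of it is the product inequality for dimensions \citep[Chapter~7]{Fal03}, which is used for sums of Cantor sets by \citet{DLMT}. Planar thick points inside a deterministic set were studied by \citet[Section~4]{GHM}, by adapting the proof of \citet{HMP}. What we have not found elsewhere is a direct proof of the hitting statement (1) from which the dimension is then deduced.

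Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:estimates} derives what we need from the covariance formulas of \citet{CJ}. The upper bound, for which we give the standard argument, is in Section~\ref{sec:upper}, and the lower bound is in Section~\ref{sec:lower}. The Appendix contains a computation with Bessel functions. No result on thick points or on multiplicative chaos is used in the proof.

\section{The model and statement of the main result}\label{sec:model}

Let $H=H^2(\R^4)$, with scalar product $((I-\Delta)^2f_1,f_2)_{L^2}$. The GFF on $\R^4$ is an abstract Wiener space $(\Theta,H,\mathcal W)$. For $\nu\in H^{-2}(\R^4)$ put $h_\nu=(I-\Delta)^{-2}\nu$. Under $\mathcal W$ the Paley--Wiener integrals $\mathcal I(h_\nu)$ are centered and jointly Gaussian, with covariance $(\nu_1,\nu_2)_{H^{-2}}$.

Write $\sigma^x_\eps$ for the uniform probability measure on the sphere with center $x$ and radius $\eps$, and $\mathrm d\sigma^x_\eps$ for its derivative in $\eps$. Let $I_k$, $K_k$ be the modified Bessel functions. The \emph{sphere average process} of \citet{CJ} is $\ca{x}{\eps}$, where
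\[
\mu^x_\eps=\begin{pmatrix}1&1\end{pmatrix}
\begin{pmatrix} I_1(\eps)/\eps & I_1'(\eps)\\ I_2(\eps)/\eps & I_1''(\eps)\end{pmatrix}^{-1}
\begin{pmatrix}\sigma^x_\eps\\ \mathrm d\sigma^x_\eps\end{pmatrix}.
\]
Its law is invariant under translations in $x$, because the scalar product of $H^{-2}$ is. We denote its variance by $G(\eps)$. As usual we work with the modification that is continuous in $(x,\eps)$; its existence is checked in Section~\ref{sec:estimates}.

\begin{definition}[Thick points]
For $a\ge0$ let
\begin{align*}
T(a)&=\Big\{x\in\R^4:\ \lim_{\eps\to0}\frac{\ca{x}{\eps}}{\sqrt{2\pi^2}\,G(\eps)}=\sqrt{2a}\Big\},\\
T_\ge(a)&=\Big\{x\in\R^4:\ \limsup_{\eps\to0}\frac{\ca{x}{\eps}}{\sqrt{2\pi^2}\,G(\eps)}\ge\sqrt{2a}\Big\}\supseteq T(a).
\end{align*}
\end{definition}

We write $\dim_{\cH}$ for Hausdorff dimension and $\cH^\alpha$ for $\alpha$-dimensional Hausdorff measure, so that $\cH^0$ is counting measure.

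\begin{theorem}[{cf.\ \citealp[Theorem~2.2]{CH13}}]\label{thm:main}
If $0\le a\le4$, then almost surely
\[
\dim_{\cH}T(a)=\dim_{\cH}T_\ge(a)=4-a\qquad\text{and}\qquad \cH^{4-a}(T(a))=\infty .
\]
If $a>4$, then $T(a)$ and $T_\ge(a)$ are almost surely empty.
\end{theorem}

\section{Covariance structure and some estimates}\label{sec:estimates}

Put $Q=I_1^2-I_0I_2$. By Theorem~2 of \citet{CJ} and the remarks following it, the variance is the strictly decreasing function
\begin{equation}\label{eq:G}
G(r)=-\frac1{4\pi^2}\,\frac{2I_1(r)K_1(r)+2I_2(r)K_0(r)-1}{Q(r)},
\end{equation}
and, with $\ell=|x-y|$,
\begin{equation}\label{eq:cov}
\E{\ca{x}{\eps_1}\ca{y}{\eps_2}}=
\begin{cases}
G(\eps_1)&\text{if }\ell=0,\ \eps_1\ge\eps_2,\\[2pt]
I_0(\ell)G(\eps_1)-\dfrac{I_2(\ell)}{4\pi^2Q(\eps_1)}&\text{if }\eps_1>\ell+\eps_2,\\[8pt]
K_0(\ell)/(2\pi^2)&\text{if }\ell>\eps_1+\eps_2.
\end{cases}
\end{equation}
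We pass to a logarithmic scale. For $t\ge0$ let
\[
X(x,t)=\sqrt{2\pi^2}\;\ca{x}{e^{-t}},\qquad v(t)=\var{X(x,t)}=2\pi^2G(e^{-t}).
\]
The letter $C$ stands for deterministic constants whose value may change.

\begin{lemma}\label{lem:cov}
Let $x,y\in\R^4$ and $0\le s\le t$.
\begin{itemize}
\item[(a)] $v(t)=t+\mathrm O(1)$, and $\var{X(x,t)-X(x,s)}=v(t)-v(s)\le C(t-s)$.
\item[(b)] If $u\ge0$ and $\big||x-y|-e^{-u}\big|>e^{-s}$, then $X(x,t)-X(x,s)$ and $X(y,u)$ are uncorrelated.
\item[(c)] If $\delta:=e^t|x-y|\le1/2$, then $\var{X(x,t)-X(y,s)}\le C(t-s+\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use the first line of \eqref{eq:cov} and Lemma~\ref{lem:bessel}, according to which $v(t)-t$ is a smooth function of $e^{-t}\in[0,1]$.

(b) The closed ball with center $x$ and radius $e^{-s}$ lies strictly inside or strictly outside the sphere with center $y$ and radius $e^{-u}$. In both cases \eqref{eq:cov} shows that $\cov{X(y,u),X(x,t)}$ is the same for all $t\ge s$.

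(c) By (a) we may assume $\delta>0$. Put $t'=t+2\delta$. Since $\delta+e^{-2\delta}<1$, we have $e^{-t}>|x-y|+e^{-t'}$, and the second line of \eqref{eq:cov} applies. On $[0,1]$ we have $I_0\ge1$, $I_2(r)\le Cr^2$ and, by Lemma~\ref{lem:bessel}, $Q(r)\ge r^2/8$. Hence $\cov{X(x,t),X(y,t')}\ge v(t)-C\delta^2$, and
\[
\var{X(x,t)-X(y,t')}\le v(t')-v(t)+C\delta^2\le C\delta .
\]
It remains to apply (a) to $X(y,t')-X(y,s)$.
\end{proof}

By (c) and the Kolmogorov--\v Centsov theorem, the Gaussian process $X$ has a continuous modification. By (a), $T(a)$ is the set of $x$ with $X(x,t)/t\to\sqrt{2a}$ as $t\to\infty$, and $T_\ge(a)$ is the set of $x$ with $\limsup X(x,t)/t\ge\sqrt{2a}$.

\section{Upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Fix $R\in\N$ and let $\Gamma=[-R,R]^4$. The following chaining estimate serves for both bounds. It takes the place of Proposition~2.1 of \citet{HMP}.

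\begin{proposition}\label{prop:modulus}
Almost surely there is $A<\infty$ such that
\[
|X(x,t)-X(y,s)|\le A\sqrt{t\,(1+t-s)}
\]
whenever $t\ge1$, $0\le s\le t$, and $x,y\in\Gamma$ satisfy $|x-y|\le e^{-t}/2$.
\end{proposition}

\begin{proof}
For $\mathbf u,\mathbf w\in\Gamma\times[0,\infty)$ let $\rho(\mathbf u,\mathbf w)=\|X(\mathbf u)-X(\mathbf w)\|_{L^2(\mathcal W)}$. For $j\ge1$ the grid $\Lambda_j=16^{-j}\Z^5\cap(\Gamma\times[0,j])$ has at most $e^{cj}$ points, where $c=c(R)$. Consider the inequalities
\begin{equation}\label{eq:grid}
|X(\mathbf u)-X(\mathbf w)|\le A'\sqrt j\,\rho(\mathbf u,\mathbf w)\qquad\text{for all }\mathbf u,\mathbf w\in\Lambda_j .
\end{equation}
With $A'=\sqrt{4c+2}$, a union bound shows that \eqref{eq:grid} fails with probability at most $2e^{-j}$. By the Borel--Cantelli lemma it therefore holds for all $j\ge 1$ with some random $A'<\infty$.

Now let $\mathbf u=(x,t)$, $\mathbf w=(y,s)$ and $n=\lceil t\rceil$. For $j\ge n$, round all coordinates down to obtain $\mathbf u_j,\mathbf w_j\in\Lambda_j\subset\Lambda_{j+1}$. By Lemma~\ref{lem:cov}(c), applied with $\delta\le2\cdot4^{-j}$, both $\rho(\mathbf u,\mathbf u_j)$ and $\rho(\mathbf w,\mathbf w_j)$ are at most $C2^{-j}$. Apply \eqref{eq:grid} to the pairs $(\mathbf u_n,\mathbf w_n)$, $(\mathbf u_j,\mathbf u_{j+1})$ and $(\mathbf w_j,\mathbf w_{j+1})$. By continuity,
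\[
|X(\mathbf u)-X(\mathbf w)|\le A'\sqrt n\,\rho(\mathbf u,\mathbf w)+CA'\sum_{j\ge n}\sqrt{j+1}\;2^{-j}.
\]
Finally $n\le 2t$, and $\rho(\mathbf u,\mathbf w)^2\le C(1+t-s)$ by Lemma~\ref{lem:cov}(c).
\end{proof}

\begin{proof}[Proof of the upper bound]
There is nothing to prove for $a=0$, so let $0<b<a$. For each $n\ge1$ cover $\Gamma$ by at most $Ce^{4n}$ balls of diameter $e^{-n}$ with centers in $\Gamma$. Call such a ball \emph{high} if its center $y$ satisfies $X(y,n)\ge\sqrt{2b}\,n$. This has probability at most $e^{-bn^2/v(n)}\le Ce^{-bn}$. Hence, for $\alpha\ge0$ with $\alpha>4-b$,
\begin{equation}\label{eq:high}
\mathsf E\Big[\sum_{D\text{ high}}(\diam D)^\alpha\Big]\le C\sum_{n\ge1}e^{(4-b-\alpha)n}<\infty .
\end{equation}
If $x\in\Gamma$ lies in a ball of the $n$-th cover with center $y$, Proposition~\ref{prop:modulus} gives $X(y,n)\ge X(x,s)-A\sqrt{2n}$ for all $s\in[n-1,n]$. So every point of $T_\ge(a)\cap\Gamma$ lies in infinitely many high balls, and \eqref{eq:high} yields $\cH^\alpha(T_\ge(a)\cap\Gamma)=0$ almost surely.

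If $a\le4$, let $b\uparrow a$, $\alpha\downarrow4-a$ and $R\uparrow\infty$ along sequences to get $\dim_{\cH}T_\ge(a)\le4-a$. If $a>4$, take $b\in(4,a)$ and $\alpha=0$. Then for each $R$ only finitely many balls are high, so $T_\ge(a)$ is empty.
\end{proof}

\section{Lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

Fix $a\in[0,4]$. We use the radii $r_n=e^{-n^3}$, $n\ge0$, and for $n\ge1$ the standard Gaussian variables
\[
g_n(x)=\frac{X(x,(n+1)^3-1)-X(x,n^3)}{\tau_n},\qquad \tau_n^2=v((n+1)^3-1)-v(n^3)\sim3n^2 .
\]
Thus $g_n(x)$ is the normalized increment between the radii $r_n$ and $e\,r_{n+1}$. The unit time gap between consecutive increments will give exact independence. Put
\[
M_n=\big\lfloor e^{3a(n-1)(n-2)}\big\rfloor,\qquad b_n=\sqrt{2\log M_n}=\big(\sqrt{6a}+\mathrm o(1)\big)\,n .
\]
Here $M_n$ will be the branching number of the Cantor set, and $b_n$ is roughly the maximum of $M_n$ independent standard Gaussians. We say that $x$ is \emph{good at level $n$} if
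\[
|g_n(x)-b_n|\le\sqrt n .
\]
Let $P(a)$ be the set of points of $\R^4$ that are good at all but finitely many levels.

\begin{lemma}\label{lem:inclusion}
Almost surely $P(a)\subseteq T(a)$.
\end{lemma}

\begin{proof}
Let $n^3\le t<(n+1)^3$. The difference $X(x,t)-X(x,0)-\sum_{k<n}\tau_kg_k(x)$ is the sum of the increments of $X(x,\cdot)$ over the gaps $[k^3-1,k^3]$, $1\le k\le n$, and over $[n^3,t]$. By Proposition~\ref{prop:modulus}, applied for all $R\in\N$, each gap contributes $\mathrm O(n^{3/2})$ and the last interval contributes $\mathrm O(n^{5/2})$. If $x\in P(a)$, then $\tau_kg_k(x)=(\sqrt{2a}+\mathrm o(1))\,3k^2$. Therefore $X(x,t)=\sqrt{2a}\,n^3+\mathrm o(n^3)=\sqrt{2a}\,t+\mathrm o(t)$.
\end{proof}

We now build the Cantor set. For $n\ge1$ choose a set of \emph{digits}
\[
F_n\subseteq 5r_n\Z^4\cap[0,r_{n-1}/10]^4\qquad\text{with }0\in F_n\text{ and }\#F_n=M_n .
\]
This is possible: $M_1=1$, and for $n\ge2$ the number of available points is at least $(r_{n-1}/(50r_n))^4\ge e^{12(n^2-n-1)}\ge M_n$. Define the compact set
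\[
\cC=\Big\{\sum_{n\ge1}d_n:\ d_n\in F_n\Big\}.
\]
A \emph{cell of generation $n$} is the part of $\cC$ obtained by fixing $d_1,\dots,d_n$. It splits into $M_{n+1}$ cells of generation $n+1$, its \emph{children}. For $x,y\in\cC$ and $n\ge1$,
\begin{equation}\label{eq:separation}
\begin{cases}
|x-y|<r_n/2&\text{if $x,y$ lie in the same cell of generation $n$},\\
|x-y|>4r_n&\text{if they lie in different ones}.
\end{cases}
\end{equation}
Indeed, in the first case $|x-y|\le\sum_{k\ge n}r_k/5<r_n/2$. In the second case, if the digits first differ at $k\le n$, then $|x-y|>5r_k-r_k/2>4r_n$.

To a cell $S$ of generation $n$ we attach the family $\cG_S=(g_n(x))_{x\in S}$.

\begin{lemma}\label{lem:independence}
The families $\cG_S$, over all cells of all generations, are independent.
\end{lemma}

\begin{proof}
All variables are jointly Gaussian, so it suffices to show that members $g_m(y)$ and $g_n(x)$ of different families are uncorrelated. Let $m\le n$. By Lemma~\ref{lem:cov}(b) we need only check that $|x-y|$ differs by more than $r_n$ from the two radii $r_m$ and $e\,r_{m+1}$ appearing in $g_m(y)$. If $m=n$, this holds because $|x-y|>4r_n$. If $m<n$, we use that $|x-y|$ avoids every interval $[r_k/2,4r_k]$, $k\ge1$, by \eqref{eq:separation}. Hence it differs from $r_m$ by more than $r_m/2>r_n$, and from $e\,r_{m+1}$ by more than $r_{m+1}\ge r_n$.
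\end{proof}

\begin{proposition}\label{prop:hit}
Almost surely $P(a)\cap\cC\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $p_n$ be the probability that a given point is good at level $n$. If $a=0$, then $b_n=0$ and $1-p_n\le2e^{-n/2}$, so $0\in P(a)$ almost surely. Let $a>0$. For large $n$ we have $b_n\ge\sqrt n$, and hence
\[
M_np_n\ge \frac{M_n}{\sqrt{2\pi}}\int_{b_n-\sqrt n}^{b_n}e^{-u^2/2}\,\mathrm du\ge\sqrt{\frac n{2\pi}}\longrightarrow\infty .
\]
Take $m$ so large that $M_np_n\ge2$ for all $n\ge m$, and fix $N\ge m$. The finite set $L=F_1+\dots+F_N$ has one point in each cell of generation $N$. For a cell $S$ of generation $n\in[m,N]$ let
\[
E_S=\{\text{some point of $L\cap S$ is good at all the levels }n,\dots,N\}.
\]
This event depends only on the families attached to $S$ and its descendants. By Lemma~\ref{lem:independence}, the events $E_S$ of a given generation are independent. We claim that
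\begin{equation}\label{eq:induction}
\prob{E_S}\ge p_n/2 .
\end{equation}

For $n=N$ the probability equals $p_N$. Let $n<N$ and assume \eqref{eq:induction} for generation $n+1$. Then $E_{S'}$ occurs for some child $S'$ of $S$ with probability at least
\[
1-(1-p_{n+1}/2)^{M_{n+1}}\ge1-e^{-1}\ge1/2 .
\]
When this happens, let $x$ be the first point of $L\cap S$, in a fixed order, that is good at the levels $n+1,\dots,N$. The existence and the position of $x$ are determined by families of generations greater than $n$, so they are independent of $\cG_S$. Conditionally on them, $x$ is therefore good at level $n$ with probability $p_n$. This proves \eqref{eq:induction}.

There are at least $M_m$ cells of generation $m$. By \eqref{eq:induction}, the set of points of $\cC$ that are good at the levels $m,\dots,N$ is non-empty with probability at least $1-e^{-M_mp_m/2}$. These sets are compact and decrease with $N$, so the same bound holds for their intersection, which lies in $P(a)\cap\cC$. Now let $m\to\infty$.
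\end{proof}

\begin{proof}[Proof of the lower bound]
By Proposition~\ref{prop:hit} and translation invariance, for each $z\in\R^4$ the set $P(a)$ almost surely meets $z+\cC$; that is, $z\in P(a)-\cC$. This event is jointly measurable in $z$ and the field, because by compactness it equals
\[
\bigcup_{m\ge1}\bigcap_{N\ge m}\Big\{\min_{x\in\cC}\,\max_{m\le n\le N}\big(|g_n(z+x)-b_n|-\sqrt n\big)\le0\Big\}.
\]
By Fubini's theorem and Lemma~\ref{lem:inclusion}, almost surely
\begin{equation}\label{eq:full}
T(a)-\cC\ \text{ contains Lebesgue-almost every point of }\R^4 .
\end{equation}

Let $0<r\le1$, and choose $n\ge1$ with $r_n<r\le r_{n-1}$. The cells of generation $n$ have diameter at most $r$, and their number is
\[
M_1\cdots M_n\le e^{an(n-1)(n-2)}\le e^{a(n-1)^3}\le r^{-a}.
\]
So if $\diam U\le r$, then $U-\cC$ is covered by at most $r^{-a}$ cubes of side $2r$, and its outer Lebesgue measure satisfies $\lambda(U-\cC)\le16\,r^{4-a}$. Now let $(U_i)$ be any countable cover of $T(a)$ by non-empty sets of diameter less than $1$. With the convention $0^0=1$, \eqref{eq:full} gives
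\[
16\sum_i(\diam U_i)^{4-a}\ge\sum_i\lambda(U_i-\cC)\ge\lambda(T(a)-\cC)=\infty .
\]
Hence $\cH^{4-a}(T(a))=\infty$ and $\dim_{\cH}T(a)\ge4-a$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The proof is local. In Proposition~\ref{prop:hit} the $M_m$ cells may be taken inside any fixed cell $S$ containing $0$, so $P(a)$ almost surely meets $S$. Given an open ball $V$, choose $S$ so small that $z+S\subset V$ for all $z$ in some smaller ball. Then $(T(a)\cap V)-S$ contains almost all of that ball, and the covering estimate gives $\cH^{4-a}(T(a)\cap V)>0$. Taking rational balls, we see that almost surely $T(a)\cap V$ is non-empty and has dimension $4-a$ for every non-empty open $V$.
\end{remark}

\section{Appendix}

The two facts about Bessel functions used in Lemma~\ref{lem:cov} follow from the power series in \citet[Section~10.31]{NIST}.

\begin{lemma}\label{lem:bessel}
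We have $Q(r)\ge r^2/8$ for $r\ge0$, and $2\pi^2G(r)+\log r$ extends to a smooth function on $[0,1]$.
\end{lemma}

\begin{proof}
For $(i,j)=(1,1)$ or $(0,2)$ the product series reads
\[
I_i(r)I_j(r)=\sum_{k\ge0}\binom{2k+2}{k}\frac{(r/2)^{2k+2}}{(k+i)!\,(k+j)!}.
\]
Subtracting, we obtain
\[
Q(r)=\sum_{k\ge0}\binom{2k+2}{k}\frac{(r/2)^{2k+2}}{(k+1)!\,(k+2)!}\ge\frac{r^2}8 .
\]
Next, $K_0(r)=-I_0(r)\log r+f_0(r)$ and $K_1(r)=1/r+I_1(r)\log r+f_1(r)$, where $f_0,f_1$ are entire and $f_1(0)=0$. Substituting in \eqref{eq:G} gives
\[
2\pi^2G(r)+\log r=-\frac{2I_1(r)/r-1+2I_1(r)f_1(r)+2I_2(r)f_0(r)}{2Q(r)} .
\]
The numerator is entire and is $\mathrm O(r^2)$ at the origin, while $Q(r)/r^2$ is entire and positive on $[0,1]$. The quotient is therefore smooth on $[0,1]$.
\end{proof}

\end{document}
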